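\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ww}{\mathcal{W}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\mm}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pdist}{pdist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Median spaces, Kazhdan and Haagerup properties]
{Median spaces, Kazhdan and Haagerup properties: a short proof via convex hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Chatterji, Dru\c{t}u and Haglund which identify median metrics as wall metrics, and which characterize property (T) and the Haagerup property by actions on median spaces.

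All the median geometry is reduced to one identity for the distance between the convex hulls of two finite sets. We prove it directly from the definition of a median space, with no use of the theory of median algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

\subsection{Median metrics and wall metrics}

In a metric space $(X,\dist)$ write
$$I(a,b)=\{x\in X\;;\;\dist(a,x)+\dist(x,b)=\dist(a,b)\}\,.$$
The space is \emph{median} if, for all $a,b,c\in X$, the intersection $I(a,b)\cap I(b,c)\cap I(a,c)$ consists of exactly one point, denoted by $m(a,b,c)$. Trees and $L^1$-spaces are the basic examples. In a \emph{space with measured walls} \cite{CMV}, the distance between two points is the measure of the set of walls separating them (Definition \ref{defn:walls}). Chatterji, Dru\c{t}u and Haglund related the two notions as follows.

\begin{thm}[{\cite[Theorem 1.1]{CDH}}]\label{thm:A}
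\begin{enumerate}
\item Every space with measured walls $X$ has a distance-preserving map into a canonical median space $\mm(X)$. A homomorphism $X\to X'$ induces an isometric embedding $\mm(X)\to\mm(X')$.
\item The set $\ww$ of convex walls of a median space $(X,\dist)$ carries a canonical measure $\mu$ whose wall metric is $\dist$. An isometry of one median space onto another is an isomorphism of spaces with measured walls.
\item Every median space is isometric to a subset of $L^1(\ww,\mu)$.
\end{enumerate}
\end{thm}

\subsection{Properties (T) and Haagerup}

An isometric action of a topological group $G$ on a (pseudo-)metric space is \emph{continuous} if all orbit maps are continuous. It is \emph{proper} if the distance from $x$ to $gx$ tends to infinity as $g$ leaves the compact subsets of $G$.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{CDH}}]\label{thm:B}
For a locally compact second countable group $G$:
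\begin{enumerate}
\item property (T) holds if and only if all continuous isometric actions of $G$ on median spaces have bounded orbits;
\item the Haagerup property holds if and only if some continuous isometric action of $G$ on a median space is proper.
\end{enumerate}
The same is true for continuous actions by automorphisms on spaces with measured walls.
\end{thm}

We prove both theorems in full, with no assumption of completeness, separability or finite rank. For finite non-empty subsets $A,B$ of a median space, let $\delta(A,B)$ be the distance between their convex hulls. The proof rests on the identity
\begin{equation}\label{eq:key}
\delta(A,B)=\delta(A\cup\{x\},B)+\delta(A,B\cup\{x\})\qquad\text{for every point }x\,.
\end{equation}
It is obtained by splitting a suitable closest pair $(p,q)$ at the point $m(p,q,x)$. Iterating \eqref{eq:key} writes the metric on any finite set as an explicit non-negative combination of cut metrics. This is the only information on median spaces that is needed to pass from median actions to kernels in Theorem \ref{thm:B}. The measure of Theorem \ref{thm:A} is then built like Lebesgue measure, with $\delta$ in the role of the length of an interval.

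\subsection{Earlier proofs}

The proof of Theorem \ref{thm:A}, (2), in \cite[\S 2, \S 4, \S 5]{CDH} develops a calculus of rectangles, projections and straightenings, and uses the separation theorem for convex subsets of median algebras. Its main step is an induction showing that length is additive over arbitrary finite decompositions of a set of separating walls.

For Theorem \ref{thm:B} alone, the shortest route that we know in the literature has two halves. The first is that median metrics are conditionally negative definite. Nica \cite[\S 4, \S 5]{Nica} proves this in three stages: the separation theorem embeds a median algebra in a Boolean one; hence finite sets have finite median closures; finite median spaces are then treated by induction, using the projection onto a maximal half-space. It also follows from Verheul's embedding of median spaces in $L^1$, which again passes through finite median spaces \cite[Theorems V.2.3 and V.2.4]{Verheul}. Neither result provides the canonical measure on convex walls. Our comparison is with these proofs; for a general account of the subject see \cite{Bowditch}.

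Here one lemma and one proposition, of a few lines each, replace that first half, and they also replace all the geometry in the proof of Theorem \ref{thm:A}, (2). We use no separation theorem, no finite median subalgebras and no rectangles. The weight of a cut is given by a formula, so there is no choice whose irrelevance has to be checked.

Several ingredients are known. Lemma \ref{lem:shadow} is a standard consequence of the gate property of intervals, and its proof adapts the one given for that property in \cite[\S 2.2]{CDH}. The closest pairs that we use are the \emph{pairs of gates} of \cite[\S 2.1]{Fioravanti}, and convex hulls of finite sets are studied in \cite[\S 2]{Genevois}. Once the measure of \cite{CDH} is available, \eqref{eq:key} can be read off from these works. Our contribution is to prove \eqref{eq:key} first, by a direct argument, and to derive the theorems from it.

The second half of Theorem \ref{thm:B} passes from kernels to actions. In \cite[\S 6]{CDH} a result of Robertson and Steger \cite{RS} is applied to a countable dense subgroup, the median space is completed, and the action is extended. We use instead the Gaussian skew product, which applies to the whole group at once. This tool is well known, see \cite{AIM}, \cite{MS}, \cite{DZ}, and compare \cite{RS}. Likewise, the space $\mm(X)$ is that of \cite[\S 3]{CDH}, which follows the discrete constructions of \cite{CN} and \cite{NicaCub}. We claim no novelty for these two constructions, and include complete proofs of both.

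\subsection{Plan of the paper}

Section \ref{sec:median} proves \eqref{eq:key}. Section \ref{sec:medianization} proves part (1) of Theorem \ref{thm:A}, and Section \ref{sec:measure} proves parts (2) and (3). Theorem \ref{thm:B} is proved in Section \ref{sec:kernels}, independently of Section \ref{sec:measure}. We quote only the theorems of Tychonoff, Carath\'eodory, Fubini and Kolmogorov, and the classical description of the two group properties by kernels (Theorem \ref{thm:classical}).

\section{Convex hulls in median spaces.}\label{sec:median}

\subsection{Geodesic sequences and convexity.}

Let $(X,\dist)$ be a median space. A sequence $(x_1,\dots,x_n)$ is \emph{geodesic} if $\sum_i\dist(x_i,x_{i+1})=\dist(x_1,x_n)$. By the triangle inequality, a geodesic sequence remains geodesic when terms are deleted. It also remains geodesic when a point of $I(x_i,x_{i+1})$ is inserted between $x_i$ and $x_{i+1}$. In particular $I(a,c)\subseteq I(a,b)$ whenever $c\in I(a,b)$.

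A set $C\subseteq X$ is \emph{convex} if $I(a,b)\subseteq C$ for all $a,b\in C$. We write $\conv A$ for the smallest convex set containing $A$.

\begin{lem}\label{lem:shadow}
For all $p,q\in X$ the set $S(p,q)=\{x\;;\;(x,p,q)\text{ is geodesic}\}$ is convex.
\end{lem}

\begin{proof}
Let $x,y\in S(p,q)$ and $z\in I(x,y)$. Put $u=m(q,x,z)$ and $v=m(q,u,y)$. Since $u\in I(x,z)\subseteq I(x,y)$, we have
$$v\in I(q,u)\subseteq I(q,x)\cap I(q,z)\,,\qquad v\in I(u,y)\subseteq I(x,y)\,,\qquad v\in I(q,y)\,.$$
Thus $v=m(q,x,y)$, and $(z,v,q)$ is geodesic. For $v'=m(p,x,y)$ the sequences $(x,v',p,q)$ and $(y,v',p,q)$ are geodesic, so $v'=m(q,x,y)=v$. Hence $p\in I(v,q)$, the sequence $(z,v,p,q)$ is geodesic, and $z\in S(p,q)$.
\end{proof}

\subsection{The distance between convex hulls is additive.}

For finite non-empty sets $A,B\subseteq X$, not necessarily disjoint, define
$$\delta(A,B)=\inf\{\dist(a,b)\;;\;a\in\conv A,\ b\in\conv B\}\,.$$
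Note that $\delta$ is symmetric and that $\delta(\{a\},\{b\})=\dist(a,b)$.

\begin{prop}\label{prop:key}
The identity \eqref{eq:key} holds for all such $A,B$ and all $x\in X$.
\end{prop}

\begin{proof}
Call $(p,q)$ a \emph{bridge} for $(A,B)$ if
$$p\in\conv A\,,\qquad q\in\conv B\,,\qquad A\subseteq S(p,q)\,,\qquad B\subseteq S(q,p)\,.$$

\emph{A bridge has length $\delta(A,B)$.} For $a\in\conv A$ and $b\in\conv B$, Lemma \ref{lem:shadow} gives
\begin{align*}
\dist(a,p)+\dist(p,q)&=\dist(a,q)\le\dist(a,b)+\dist(b,q)\,,\\
\dist(b,q)+\dist(p,q)&=\dist(b,p)\le\dist(a,b)+\dist(a,p)\,.
\end{align*}
Adding, we get $\dist(p,q)\le\dist(a,b)$. So $\dist(p,q)=\delta(A,B)$.

\emph{A bridge splits at $r=m(p,q,x)$.} We have $r\in I(q,x)\subseteq\conv(B\cup\{x\})$. For $a\in A$ and $b\in B$ the sequences
$$(a,p,r,q)\,,\qquad (b,q,r,p)\,,\qquad (x,r,p)$$
are geodesic. Therefore $(p,r)$ is a bridge for $(A,B\cup\{x\})$. By symmetry $(r,q)$ is a bridge for $(A\cup\{x\},B)$.

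Now $(a,b)$ is a bridge for $(\{a\},\{b\})$. Adding points one at a time and splitting, we see that every pair $(A,B)$ has a bridge. The identity \eqref{eq:key} is then the equality $\dist(p,q)=\dist(r,q)+\dist(p,r)$.
\end{proof}

A \emph{cut} of a finite set $F$ is an unordered partition $\{C,C'\}$ of $F$ into two non-empty parts. A partition into two parts \emph{separates} $A$ from $B$ if one part contains $A$ and the other contains $B$.

\begin{cor}[cut formula]\label{cor:cut}
If $F\subseteq X$ is finite and $A,B\subseteq F$ are non-empty, then
$$\delta(A,B)=\sum\delta(C,C')\,,$$
the sum being over the cuts $\{C,C'\}$ of $F$ which separate $A$ from $B$.
\end{cor}

\begin{proof}
If $A$ meets $B$, both sides vanish. Otherwise apply \eqref{eq:key} successively to the points of $F\setminus(A\cup B)$.
\end{proof}

\begin{cor}\label{cor:cnd}
If $F\subseteq X$ is finite and $(\lambda_a)_{a\in F}$ are real numbers with sum zero, then $\sum_{a,b\in F}\lambda_a\lambda_b\dist(a,b)\le0$.
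\end{cor}

\begin{proof}
Put $\lambda(C)=\sum_{a\in C}\lambda_a$. By the cut formula for singletons, the sum equals $2\sum\delta(C,C')\lambda(C)\lambda(C')$, taken over all cuts of $F$. For each cut, $\lambda(C')=-\lambda(C)$.
\end{proof}

\section{From measured walls to median spaces.}\label{sec:medianization}

\subsection{Definitions.}

A \emph{wall} of a non-empty set $X$ is a pair $\{h,h^c\}$ with $h\subseteq X$, and $h,h^c$ are its \emph{half-spaces}. Given a set of walls $\ww$, we denote by $\ww(A|B)$ the set of those separating $A$ from $B$, and we write $\ww(x|y)$ when $A=\{x\}$ and $B=\{y\}$.

\begin{defn}[\cite{CMV}]\label{defn:walls}
A \emph{space with measured walls} $(X,\ww,\bb,\mu)$ consists of a set $\ww$ of walls of $X$ and a measure $\mu$ on a $\sigma$-algebra $\bb$ of subsets of $\ww$, such that each $\ww(x|y)$ is measurable of finite measure. Its \emph{wall pseudo-metric} is $\pdist_\mu(x,y)=\mu(\ww(x|y))$.

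A map $\phi:X\to X'$ between two such spaces is a \emph{homomorphism} if taking preimages defines a measurable map $\phi^*:\ww'\to\ww$ which sends $\mu'$ to $\mu$. An \emph{isomorphism} is a bijection which is a homomorphism in both directions.
\end{defn}

In \cite{CDH} the map $\phi^*$ is also required to be onto. We shall not need this.

\subsection{The associated median space.}

A \emph{section} $s$ chooses a half-space $s(w)\in w$ for every $w\in\ww$. It is \emph{admissible} if every half-space containing a chosen half-space is chosen. For example, the section $s_x$ choosing the half-spaces which contain $x$ is admissible. Put $D(s,t)=\{w\;;\;s(w)\ne t(w)\}$. Then
\begin{equation}\label{eq:D}
D(s,t)=D(s,u)\vartriangle D(t,u)\,,\qquad D(s_x,s_y)=\ww(x|y)\,.
\end{equation}
Consider the admissible sections $s$ such that $D(s,s_x)$ is measurable of finite measure for one, hence every, $x\in X$. On this set $\dist(s,t)=\mu(D(s,t))$ is a pseudo-metric. Let $\mm(X)$ be the metric space obtained by identifying sections at distance zero.

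\begin{proof}[Proof of Theorem \ref{thm:A}, (1)]
By \eqref{eq:D} the map $x\mapsto s_x$ preserves distances, and
$$\dist(s,u)+\dist(u,t)-\dist(s,t)=2\mu\big(D(s,u)\cap D(t,u)\big)\,.$$
So $u$ is a median point of $s_1,s_2,s_3$ exactly when, at almost every wall, it disagrees with at most one of them. This means that $u$ agrees almost everywhere with their majority vote $s$. The section $s$ is admissible, since two sections which choose $h$ also choose every half-space containing $h$. It defines a point of $\mm(X)$, since $D(s,s_1)=D(s_1,s_2)\cap D(s_1,s_3)$. Thus $\mm(X)$ is median.

Given a homomorphism $\phi:X\to X'$, let $\phi_*s$ choose $h'$ when $s$ chooses $\phi^{-1}(h')$. This preserves admissibility, and
$$\phi_*s_x=s_{\phi(x)}\,,\qquad D(\phi_*s,\phi_*t)=(\phi^*)^{-1}D(s,t)\,.$$
Hence $\phi_*$ is an isometric embedding $\mm(X)\to\mm(X')$. The assignment $\phi\mapsto\phi_*$ respects composition and identities.
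\end{proof}

\begin{cor}\label{cor:action}
Suppose that a topological group $G$ acts continuously by automorphisms on a space with measured walls $X$. Then $X$ has an equivariant distance-preserving map into a median space on which $G$ acts continuously by isometries.
\end{cor}

\begin{proof}
The group acts isometrically on $\mm(X)$. The set $Y$ of points with continuous orbit map is invariant and contains every $s_x$. The description of medians by majority vote gives
$$\dist\big(m(s_1,s_2,s_3),m(t_1,t_2,t_3)\big)\le\textstyle\sum_i\dist(s_i,t_i)\,.$$
As isometries commute with $m$, the set $Y$ is stable under $m$. So it is a median space.
\end{proof}

\section{The measure on convex walls.}\label{sec:measure}

Let $X$ be a median space and let $\ww$ be the set of its \emph{convex walls}, that is, walls whose two half-spaces are convex. Let $\bb$ be the $\sigma$-algebra generated by the sets $\ww(x|y)$. In this section $A,B,A_i,B_i$ denote finite non-empty subsets of $X$. For $E\subseteq\ww$ put
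$$\mu^*(E)=\inf\Big\{\sum_i\delta(A_i,B_i)\;;\;E\subseteq\bigcup_i\ww(A_i|B_i)\Big\}\,,$$
where the covers are countable and $\inf\emptyset=\infty$. This is an outer measure.

Recall that $E$ is \emph{$\mu^*$-measurable} if $\mu^*(Q)\ge\mu^*(Q\cap E)+\mu^*(Q\setminus E)$ for all $Q\subseteq\ww$. By Carath\'eodory's theorem \cite[\S I.5]{Bauer}, such sets form a $\sigma$-algebra on which $\mu^*$ is a measure.

\begin{lem}\label{lem:measurable}
Each set $\ww(x|y)$ is $\mu^*$-measurable.
\end{lem}

\begin{proof}
Take a cover of $Q$ by sets $\ww(A_i|B_i)$. Divide each of them into four sets of the same form, by adding $x$ to $A_i$ or to $B_i$, and then doing the same with $y$. By \eqref{eq:key} the total weight is unchanged. Every new set is either contained in $\ww(x|y)$ or disjoint from it. So the new cover divides into a cover of $Q\cap\ww(x|y)$ and a cover of $Q\setminus\ww(x|y)$.
\end{proof}

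The next lemma is the analogue of the Heine--Borel step for Lebesgue measure. As in \cite[\S 5]{CDH}, compactness comes from identifying the subsets of $X$ with the points of the product $\{0,1\}^X$.

\begin{lem}\label{lem:cover}
We have $\mu^*(\ww(A|B))=\delta(A,B)$.
\end{lem}

\begin{proof}
The inequality $\le$ is clear. Suppose that $\ww(A|B)\subseteq\bigcup_i\ww(A_i|B_i)$. The compact set $K=\{h\subseteq X\;;\;A\subseteq h,\ B\subseteq h^c\}$ is covered by the open sets
\begin{align*}
U_i&=\{h\;;\;\{h,h^c\}\text{ separates }A_i\text{ from }B_i\}\,,\\
V_{x,y,z}&=\{h\;;\;\{h,h^c\}\text{ separates }\{x,y\}\text{ from }\{z\}\}\,,\qquad z\in I(x,y)\,,
\end{align*}
because a set $h$ which lies in no $V_{x,y,z}$ defines a convex wall. Choose a finite subcover. Let $F$ be a finite set containing $A$, $B$, and all the sets $A_i,B_i,\{x,y,z\}$ which occur in the subcover.

Let $\{C,C'\}$ be a cut of $F$ with $A\subseteq C$, $B\subseteq C'$ and $\delta(C,C')>0$. Then $C\in K$. The set $C$ lies in none of the chosen $V_{x,y,z}$, for otherwise $z\in\conv C\cap\conv C'$. So it lies in one of the chosen $U_i$, and the cut separates $A_i$ from $B_i$. Thus every non-zero term in the cut formula for $\delta(A,B)$ occurs in the cut formula for one of the chosen $\delta(A_i,B_i)$. It follows that $\delta(A,B)\le\sum_i\delta(A_i,B_i)$.
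\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, (2) and (3)]
By Lemma \ref{lem:measurable} the restriction $\mu$ of $\mu^*$ to $\bb$ is a measure, and by Lemma \ref{lem:cover} we have $\mu(\ww(x|y))=\dist(x,y)$. A bijective isometry preserves convexity and $\delta$, hence $\ww$, $\bb$ and $\mu$. This proves (2).

Fix $x_0\in X$. Since $\ww(x|x_0)\vartriangle\ww(y|x_0)=\ww(x|y)$, the map $x\mapsto\chi_{\ww(x|x_0)}$ is an isometric embedding of $X$ in $L^1(\ww,\mu)$.
\end{proof}

\section{Kernels and group actions.}\label{sec:kernels}

\subsection{From kernels to measured walls.}

Let $G$ be a topological group. A symmetric map $\psi:G\times G\to\R_+$ vanishing on the diagonal is a \emph{conditionally negative definite kernel} if $\sum_{i,j}\lambda_i\lambda_j\psi(g_i,g_j)\le0$ for all $g_1,\dots,g_n\in G$ and all real $\lambda_1,\dots,\lambda_n$ with sum zero. Denote by $\mathcal{N}(G)$ the set of these kernels which are continuous and left invariant, the latter meaning that $\psi(kg,kg')=\psi(g,g')$ for all $k,g,g'\in G$.

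\begin{prop}\label{prop:gauss}
For every $\psi\in\mathcal{N}(G)$ there is a structure of space with measured walls on $G$, with wall pseudo-metric $\sqrt{2\psi/\pi}$, for which left translation is a continuous action by automorphisms.
\end{prop}

\begin{proof}
The kernel $\kappa(g,g')=\frac12\big(\psi(g,1)+\psi(g',1)-\psi(g,g')\big)$ is positive semidefinite: given coefficients $\lambda_i$ at points $g_i$, add the point $1$ with coefficient $-\sum_i\lambda_i$ and use the inequality for $\psi$. By Kolmogorov's extension theorem, there is a unique probability measure $P$ on the product $\sigma$-algebra of $\R^G$ for which the coordinates $z_g$ form a centered Gaussian family with covariance $\kappa$. The variance of $z_g-z_{g'}$ is $\psi(g,g')$.

For $k\in G$ put $(T_kz)_g=z_{kg}-z_k$. This centered Gaussian family has covariance
$$\tfrac12\big(\psi(kg,k)+\psi(kg',k)-\psi(kg,kg')\big)=\kappa(g,g')\,,$$
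so $T_k$ preserves $P$.

Let $\ww$ be the set of all walls of $G$, and let $\bb$ be generated by the sets $\ww(g|g')$. Both are invariant under left translation. For $(z,t)\in\R^G\times\R$ let $w(z,t)$ be the wall with half-space $\{g\;;\;z_g>t\}$. It separates $g$ from $g'$ exactly when $\min(z_g,z_{g'})\le t<\max(z_g,z_{g'})$. Hence $w$ is measurable, and the image $\mu$ of $P\otimes\Leb$ under $w$ satisfies
$$\mu(\ww(g|g'))=\int|z_g-z_{g'}|\,dP(z)=\sqrt{2\psi(g,g')/\pi}\,.$$
By Fubini's theorem the map $(z,t)\mapsto(T_kz,\,t-z_k)$ preserves $P\otimes\Leb$. Since $w(T_kz,\,t-z_k)=k^{-1}w(z,t)$, the measure $\mu$ is left invariant. The orbit maps are continuous because $\psi$ is.
\end{proof}

\subsection{The median characterizations.}

We use the theorems of Delorme--Guichardet and of Akemann--Walter in the following form.

\begin{thm}[{\cite[Theorems 2.10.4 and 2.12.4]{BHV}, \cite{AW}, \cite[Theorem 2.1.1]{CCJJV}}]\label{thm:classical}
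A locally compact second countable group $G$ has property (T) if and only if every $\psi\in\mathcal{N}(G)$ is bounded. It has the Haagerup property if and only if some $\psi\in\mathcal{N}(G)$ satisfies $\psi(1,g)\to\infty$ as $g\to\infty$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Consider three classes of functions on $G$:
\begin{itemize}
\item[(a)] the functions $g\mapsto\psi(1,g)$, with $\psi\in\mathcal{N}(G)$;
\item[(b)] the functions $g\mapsto\pdist_\mu(x,gx)$, for continuous actions by automorphisms on spaces with measured walls;
\item[(c)] the functions $g\mapsto\dist(x,gx)$, for continuous isometric actions on median spaces.
\end{itemize}
If $f$ is in (a), then $\sqrt{2f/\pi}$ is in (b) by Proposition \ref{prop:gauss}. The class (b) is contained in (c) by Corollary \ref{cor:action}. The class (c) is contained in (a), because $\psi(g,g')=\dist(gx,g'x)$ belongs to $\mathcal{N}(G)$ by Corollary \ref{cor:cnd}.

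Consequently, if one of the three classes contains an unbounded function, then they all do. The same holds for functions tending to infinity. Theorem \ref{thm:classical} now gives all the stated equivalences.
\end{proof}

\end{document}
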